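\documentclass[12pt,centertags,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{charter}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{{\rm supp}}
\newcommand{\ddc}{dd^c}
\newcommand{\ep}{\epsilon}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\title[A short proof of exponential mixing]
{A short proof of exponential mixing for H\'enon-Sibony maps of $\C^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

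\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem that the equilibrium measure of a
H\'enon-Sibony map of $\C^k$ is exponentially mixing for plurisubharmonic
observables. It rests on one integration by parts and uses no convergence
theorem for iterated currents. The proof works in every dimension, and it
reduces the loss for unbounded observables from $n^2$ to $n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A polynomial automorphism $f$ of $\C^k$ induces a birational self-map of $\P^k$.
Write $I_+$ and $I_-$ for the indeterminacy sets of $f$ and $f^{-1}$. Both lie in
the hyperplane at infinity $L_\infty$. One calls $f$ a \textit{H\'enon-Sibony map},
or a \textit{regular polynomial automorphism}, when these two sets are non-empty
and disjoint. The basic examples are the H\'enon maps of $\C^2$. Such a map $f$ is
fixed throughout the paper.
\medskip

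We need only the foundational properties of $f$, due to Sibony \cite{sibony} and
summarized in \cite[Section 1]{dinh}. The algebraic degrees $d_+$ of $f$ and $d_-$
of $f^{-1}$ satisfy $d_+^s=d_-^{k-s}>1$, where $s:=\dim I_-+1$. Let $K_+$ and $K_-$
be the sets of points of $\C^k$ with bounded forward and backward orbit
respectively. They are invariant under $f^{\pm1}$, and $K:=K_+\cap K_-$ is compact.
The \textit{Green functions} are
$$G^\pm(z):=\lim_{n\to\infty}d_\pm^{-n}\log^+\|f^{\pm n}(z)\|.$$
With the normalization $\ddc=\frac{i}{\pi}\partial\overline\partial$, the following
holds.
\begin{itemize}
\item[(H1)] The functions $G^\pm$ are non-negative, locally H\"older continuous and
plurisubharmonic (p.s.h.) on $\C^k$. We have $K_\pm=\{G^\pm=0\}$ and
$G^\pm\circ f^{\pm1}=d_\pm G^\pm$.
\item[(H2)] The function $G^\pm-\log^+\|z\|$ is bounded from above and extends
continuously to $\P^k\backslash I_\pm$. We have $\overline K_\pm\cap L_\infty=I_\pm$.
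\item[(H3)] Let $T_\pm:=\ddc G^\pm$ be the \textit{Green currents}. Then $T_+^s$ is
supported in $K_+$ and $T_-^{k-s}$ in $K_-$. The \textit{equilibrium measure}
$\mu:=T_+^s\wedge T_-^{k-s}$ is an invariant probability measure supported in $K$.
\end{itemize}
Since $I_+\cap I_-=\varnothing$, property (H2) gives
\begin{equation}\label{growth}
G:=\max\{G^+,G^-\}=\log^+\|z\|+O(1)\quad\text{on }\C^k.
\end{equation}

We are interested in the correlations
$$C_n(\varphi,\psi):=\int(\varphi\circ f^n)\psi\, d\mu
-\Big(\int\varphi\, d\mu\Big)\Big(\int\psi\, d\mu\Big).$$
When $k=2s$, the degrees $d_\pm$ have a common value $d$, and Dinh \cite{dinh} proved
that $C_n(\varphi,\psi)=O(d^{-n/2})$ for $\Cc^2$ observables. Wu \cite{wu} obtained
the same rate for observables which are only bounded and p.s.h.\ near $K$. Mixing of
all orders was established by Bianchi-Dinh \cite{bianchi-dinh} for H\"older
observables and by Vergamini-Wu \cite{vergamini-wu} for p.s.h.\ ones. Generic
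birational maps were treated by Vigny \cite{vigny} and De Th\'elin-Vigny
\cite{dethelin-vigny}.

Our purpose is to give a direct proof of Wu's theorem. The assumption $k=2s$ plays no
role in it, so we set
$$\lambda:=d_+^{s/k}=d_-^{(k-s)/k}>1.$$

\begin{theorem}\label{main}
Let $f$ be a H\'enon-Sibony map of $\C^k$ and let $D$ be an open neighborhood of $K$.
There is a constant $c>0$, depending only on $f$ and $D$, such that
$$|C_n(\varphi,\psi)|\leq c\lambda^{-n}\|\varphi\|_{L^\infty(D)}\|\psi\|_{L^\infty(D)}$$
whenever $n\geq0$ and $\varphi,\psi$ are bounded p.s.h.\ functions on $D$.
\end{theorem}

\begin{remark}\rm
For $k=2s$ we have $\lambda^{-n}=d^{-n/2}$, and this is exactly
\cite[Theorem 1.1]{wu}. For $k\neq 2s$, a way to adapt the earlier method is
indicated in \cite{vergamini-wu,wu}, and the rate $\lambda^{-n}$ is the one given by
\cite{vigny} for $\Cc^2$ observables.
\end{remark}

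The proofs in \cite{vergamini-wu,wu} rely on a quantitative convergence theorem for
iterated currents \cite[Proposition 2.1]{dinh}, which is obtained by solving a
$\ddc$-equation in higher bidegree with control of signs and masses. They apply it to
$(z,w)\mapsto\big(f(z),f^{-1}(w)\big)$, viewed as a H\'enon-Sibony map of $\C^{2k}$.
The arguments of \cite{dethelin-vigny,vigny} use super-potentials.

We need none of these tools. On the current $T_+^s\otimes T_-^{k-s}$, the functions
$$\log\|z-w\|\qquad\text{and}\qquad\max\{G^-(z),G^+(w)\}$$
have as Monge-Amp\`ere measures the copy of $\mu$ on the diagonal and the product
$\mu\otimes\mu$ respectively. Their difference is bounded at infinity on the support
of this current. One integration by parts then bounds the difference of the two
measures on a p.s.h.\ test function by the growth rate of that function (Proposition
\ref{key}). The dynamics enters only afterwards: composing with iterates of $f$ makes
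this growth rate exponentially small.

Several ideas are borrowed. Passing to $\C^k\times\C^k$ and using one-sided estimates
for p.s.h.\ test functions is due to Dinh \cite{dinh}. Adding squares to make a product
p.s.h., extending an observable by a maximum with a Green function, and truncating
unbounded observables all come from Wu \cite{wu}. Our test functions are those of
Vergamini-Wu \cite{vergamini-wu}, modified so as to grow linearly. The unequal
splitting of $n$ for $k\neq 2s$ appears in \cite{vigny}. Our contribution is the direct
comparison in Proposition \ref{key}, which replaces the convergence theorem.
\medskip

The second result concerns unbounded observables. A function on $\P^k$ is
\textit{quasi-p.s.h.}\ if it is locally the sum of a p.s.h.\ function and a smooth
function. It is \textit{d.s.h.}\ if it agrees off a pluripolar set with a difference of
two quasi-p.s.h.\ functions. Since $G^\pm$ are H\"older continuous, a theorem of
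Dinh-Nguy\^en-Sibony \cite{dns} shows that $\mu$ is \textit{moderate}. In particular,
$\mu$ has no mass on pluripolar sets, and every p.s.h.\ function
$\varphi\not\equiv-\infty$ on $\C^k$ satisfies
\begin{equation}\label{moderate}
\int e^{\alpha|\varphi|}d\mu<\infty\quad\text{for some }\alpha>0.
\end{equation}
As in \cite{wu}, this fact is needed only for the following theorem.

\begin{theorem}\label{maindsh}
Let $f$ be a H\'enon-Sibony map of $\C^k$ and let $\varphi,\psi$ be d.s.h.\ functions
on $\P^k$. There is a constant $c>0$, depending on $f,\varphi$ and $\psi$, such that
$$|C_n(\varphi,\psi)|\leq c(n+1)\lambda^{-n}\quad\text{for every } n\geq 0.$$
\end{theorem}

For $k=2s$, this improves the bound $cn^2d^{-n/2}$ of \cite[Theorem 1.3]{wu}.

\section{Estimates on intersections of positive closed currents}

The map $f$ is not iterated in this section. We compare two probability measures
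carried by $K\times K$: the product $\mu\otimes\mu$, and the image $\mu_\Delta$ of
$\mu$ under $z\mapsto(z,z)$. On $\C^k\times\C^k$, define
$$E:=K_+\times K_-\qquad\text{and}\qquad u(z,w):=\max\{G^-(z),G^+(w)\}.$$
The function $u$ vanishes on $K\times K$. On $E$ it equals $\max\{G(z),G(w)\}$, so
\eqref{growth} gives
\begin{equation}\label{proper}
u=\log^+\|(z,w)\|+O(1)\quad\text{on } E.
\end{equation}

\begin{proposition}\label{key}
There is a constant $c_1>0$, depending only on $f$, with the following property. If
$A>0$ and $\Psi$ is a continuous p.s.h.\ function on $\C^k\times\C^k$ such that
$\Psi-Au$ is bounded from above on $E$, then
$$\lp\mu_\Delta-\mu\otimes\mu,\Psi\rp\leq c_1A.$$
\end{proposition}

We will use three standard facts about a positive closed current $S$ on $\C^N$ and
continuous p.s.h.\ functions (see \cite[Chapter III]{demailly}). The \textit{Lelong
class} $\Lc$ consists of the p.s.h.\ functions $g\not\equiv-\infty$ on $\C^N$ with
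$g\leq\log^+\|x\|+O(1)$.

\begin{itemize}
\item[(P1)] If $g$ is continuous and p.s.h., then $\ddc g\wedge S:=\ddc(gS)$ is positive,
closed and supported in $\supp(S)$. This product is local, and it is continuous under
locally uniform convergence of $g$ and weak convergence of $S$. Iterated products do
not depend on the order of the factors.

\item[(P2)] Let $S$ have bidimension $(1,1)$, and let $h,\theta$ be differences of
continuous p.s.h.\ functions. If $\supp(\theta)\cap\supp(S)$ is compact, then
$$\int\theta\,\ddc h\wedge S=\int h\,\ddc\theta\wedge S.$$
Indeed, test $\ddc(hS)$ on $\chi\theta_\ep$, where $\chi$ is a cut-off function equal
to $1$ near that compact set and $\theta_\ep$ is a regularization of $\theta$ by
convolution. For small $\ep$, the terms with derivatives of $\chi$ vanish near
$\supp(S)$, and (P1) lets us pass to the limit.

\item[(P3)] If $g_1,\dots,g_N\in\Lc$ are continuous, then
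$\ddc g_1\wedge\dots\wedge\ddc g_N$ has mass at most $1$ (cf.\ \cite{taylor}). Indeed,
fix a ball and $\ep>0$, and replace each $g_j$ by
$\max\{g_j+m,\frac{1+\ep}{2}\log(1+\|x\|^2)\}$. For large $m$ the product is unchanged
on the ball. The new product has total mass $(1+\ep)^N$, by (P2) with $h=1$ applied to
one factor at a time.
\end{itemize}

Consider the following positive closed $(k,k)$-current, which is supported in $E$, and
the following smooth p.s.h.\ functions:
$$T:=\big(\ddc G^+(z)\big)^s\wedge\big(\ddc G^-(w)\big)^{k-s},\qquad
v_t(z,w):=\tfrac12\log\big(\|z-w\|^2+t^2\big),\quad 0<t\leq1.$$
The proof of the proposition needs two lemmas. The identity \eqref{product} in the
first one is a case of the product formula for Monge-Amp\`ere measures (see
\cite{blocki}). We include its proof.

\begin{lemma}\label{measures}
We have $(\ddc u)^k\wedge T=\mu\otimes\mu$, and $(\ddc v_t)^k\wedge T\to\mu_\Delta$
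weakly as $t\to0$.
\end{lemma}

\begin{proof}
Put $g_1:=G^-(z)$, $g_2:=G^+(w)$, $R_1:=(\ddc g_1)^{k-s}$ and $R_2:=(\ddc g_2)^s$. By
(H1) and (H3), $g_j$ vanishes on $\supp(R_j)$. For $\ep>0$, set
$$u_1:=\max\{g_1+\ep,g_2\}\qquad\text{and}\qquad u_2:=\max\{g_1,g_2+\ep\}.$$
On the open set $\{g_2<g_1+\ep\}$ we have $(\ddc u_1)^{k-s}=R_1$. Moreover,
$u_2=g_2+\ep$ on the neighborhood $\{g_1<\ep\}$ of $\supp(R_1)$. Hence
$$(\ddc u_1)^{k-s}\wedge(\ddc u_2)^s=R_1\wedge R_2$$
on $\{g_2<g_1+\ep\}$. By symmetry the same is true on $\{g_1<g_2+\ep\}$, and so it is
true everywhere. Letting $\ep\to0$ gives
\begin{equation}\label{product}
(\ddc u)^k=R_1\wedge R_2.
\end{equation}
We wedge with $T$ and group the factors in $z$ and those in $w$ to get the first
assertion.

The measure $\big(\frac12\ddc\log(\|\zeta\|^2+t^2)\big)^k$ on $\C^k$ is the image of the
Fubini-Study probability measure under $\zeta\mapsto t\zeta$, so it tends to the Dirac
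mass at $0$. Pulling back by $\zeta=z-w$, we see that $(\ddc v_t)^k$ tends to the current
of integration $[\Delta]$ on the diagonal. By (P1),
$(\ddc v_t)^k\wedge T\to T\wedge[\Delta]$. This last product is computed by restricting
the potentials of $T$ to $\Delta$, so it equals $\mu_\Delta$.
\end{proof}

\begin{lemma}\label{potentials}
There is a constant $c_0>0$, independent of $t$, such that
$$v_t\leq u+c_0\ \text{ on } E\qquad\text{and}\qquad
v_t\geq u-c_0\ \text{ on } E\cap\{u\geq1\}.$$
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{proper}. So does the second, once we know that
$\|z-w\|/(1+\|z\|+\|w\|)$ is bounded away from $0$ on $E\cap\{u\geq1\}$. Suppose that
this ratio tends to $0$ along a sequence $(z_j,w_j)$ in that set. After extraction,
$z_j$ and $w_j$ converge to the same point of $\P^k$. This point lies in
$\overline K_+\cap\overline K_-$, which equals $K$ by (H2) because
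$I_+\cap I_-=\varnothing$. Thus $u(z_j,w_j)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Both measures have mass $1$, so we may add a constant to $\Psi$ and assume that
$\Psi\geq0$ on $K\times K$. Define
$$\rho:=2A\max\{u-1,0\}\qquad\text{and}\qquad\theta:=\max\{\Psi,\rho\}-\rho.$$
Then $\rho$ and $\theta+\rho$ are continuous and p.s.h., and $\theta=\Psi$ on
$K\times K$. By the hypothesis on $\Psi$, the function $u$ is bounded on
$E\cap\{\Psi\geq\rho\}$. Hence $E\cap\supp(\theta)$ is compact by \eqref{proper}.

Fix $t$ and set
$$h:=u+c_0-v_t\qquad\text{and}\qquad
S:=\sum_{j=0}^{k-1}(\ddc v_t)^j\wedge(\ddc u)^{k-1-j}\wedge T.$$
The current $S$ is positive, closed, of bidimension $(1,1)$ and supported in $E$. By
Lemma \ref{measures}, we have $(\ddc v_t)^k\wedge T-\mu\otimes\mu=-\ddc h\wedge S$. We
integrate by parts using (P2). Since $h\geq0$ on $E$ by Lemma \ref{potentials}, and
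$-\ddc\theta\wedge S\leq\ddc\rho\wedge S$, we get
\begin{equation}\label{ibp}
\big\lp(\ddc v_t)^k\wedge T-\mu\otimes\mu,\theta\big\rp
=-\int h\,\ddc\theta\wedge S\leq\int h\,\ddc\rho\wedge S.
\end{equation}

The positive measure $\ddc\rho\wedge S$ is supported in $E\cap\{u\geq1\}$, where
$h\leq2c_0$ by Lemma \ref{potentials}. Its mass is at most $2Ak$ by (P3), because
$\rho/(2A)$, $v_t$, $u$, $G^+(z)$ and $G^-(w)$ all belong to the Lelong class of
$\C^{2k}$. So the last integral in \eqref{ibp} is at most $4kc_0A$.

All our measures are carried by $E$, on which $\theta$ is continuous with compact
support. Letting $t\to0$ and using Lemma \ref{measures}, we obtain
$\lp\mu_\Delta-\mu\otimes\mu,\theta\rp\leq4kc_0A$. As $\theta=\Psi$ on $K\times K$, the
proposition holds with $c_1:=4kc_0$.
\end{proof}

\begin{remark}\rm
As $t\to0$, the function $h$ blows up along the diagonal, but only its sign is used
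there. The same mechanism is at work in the Lelong-Jensen formula
\cite[Chapter III]{demailly} and in \cite[Proposition 2.1]{dinh}. Here $h$ is an explicit
function, so there is no $\ddc$-equation to solve.
\end{remark}

\section{Proofs of the main theorems}

Both theorems follow from one estimate for observables in the Lelong class $\Lc$ of
$\C^k$.

\begin{lemma}\label{lelong}
There is a constant $c_2>0$, depending only on $f$, such that if $M>0$ and
$\varphi,\psi\in\Lc$ satisfy $|\varphi|,|\psi|\leq M$ on $K$, then
$$|C_n(\varphi,\psi)|\leq c_2M\lambda^{-n}\quad\text{for every } n\geq0.$$
\end{lemma}

\begin{proof}
Write $n=a+b$ with $a:=\lfloor(k-s)n/k\rfloor$. Then
$d_-^{-a}+d_+^{-b}\leq(d_-+1)\lambda^{-n}$.

Let $H$ be the convex $\Cc^1$ function on $\R$ equal to $\tau^2$ for $|\tau|\leq2M$ and
to $4M|\tau|-4M^2$ elsewhere. Since $|H'|\leq 4M$, the two functions
$$Q_\pm(x,y):=H(x\pm y)+4M(x+y)$$
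are convex on $\R^2$, vanish at the origin, and have partial derivatives in $[0,8M]$.
In particular, $Q_\pm(x,y)\leq8M\big(\max\{x,0\}+\max\{y,0\}\big)$.

By convolution, choose smooth functions $\varphi_j,\psi_j\in\Lc$ decreasing to
$\varphi,\psi$, and put
$$\Psi_j^\pm(z,w):=Q_\pm\big(\varphi_j(f^a(z)),\psi_j(f^{-b}(w))\big).$$
These functions are continuous. They are p.s.h.\ because $Q_\pm$ is convex and
non-decreasing in each variable. For $(z,w)\in E$, we have $f^a(z)\in K_+$ and
$f^{-b}(w)\in K_-$. So \eqref{growth} and (H1) give
\begin{align*}
\varphi_j(f^a(z))&\leq G^-(f^a(z))+O(1)=d_-^{-a}G^-(z)+O(1),\\
\psi_j(f^{-b}(w))&\leq G^+(f^{-b}(w))+O(1)=d_+^{-b}G^+(w)+O(1).
\end{align*}
Therefore $\Psi_j^\pm-Au$ is bounded from above on $E$ for $A:=8M(d_-+1)\lambda^{-n}$,
and Proposition \ref{key} yields
$$\lp\mu_\Delta-\mu\otimes\mu,\Psi_j^\pm\rp\leq c_1A.$$

Now let $j\to\infty$. On $[-M,M]^2$ we have $Q_\pm(x,y)=(x\pm y)^2+4M(x+y)$. Hence, on
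$K\times K$, the functions $\Psi_j^\pm$ decrease to
$$\pm2\varphi(f^a(z))\psi(f^{-b}(w))+p(z)+q(w),$$
where $p$ and $q$ are bounded Borel functions. The measures $\mu_\Delta$ and
$\mu\otimes\mu$ have the same marginals, so $p$ and $q$ contribute nothing. By monotone
convergence and the invariance of $\mu$, we get $\pm2C_n(\varphi,\psi)\leq c_1A$. This is
the lemma with $c_2:=4(d_-+1)c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A p.s.h.\ function is at every point the limit of its averages over small balls, so its
$L^\infty$ norm bounds it everywhere. By homogeneity, we may thus assume that
$|\varphi|,|\psi|\leq1$ on $D$.

By \eqref{growth}, the sets $\{G\leq\delta\}$ are compact, and they decrease to $K$ as
$\delta\to0$. Fix $\delta>0$ with $\{G\leq\delta\}\subset D$ and put $\gamma:=3/\delta$.
Define
$$\widetilde\varphi:=\max\{\varphi,\gamma G-1\}\ \text{ on } D\qquad\text{and}\qquad
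\widetilde\varphi:=\gamma G-1\ \text{ on }\{G>2\delta/3\}.$$
These two open sets cover $\C^k$. The definitions agree on their intersection, since
$\gamma G-1>1\geq\varphi$ there. So $\widetilde\varphi$ is p.s.h.\ on $\C^k$. It equals
$\varphi$ on $K$, and $\widetilde\varphi/\gamma\in\Lc$ by \eqref{growth}. Define
$\widetilde\psi$ in the same way. Lemma \ref{lelong} with $M=1/\gamma$ gives
$$|C_n(\varphi,\psi)|
=\gamma^2\big|C_n(\widetilde\varphi/\gamma,\widetilde\psi/\gamma)\big|
\leq\gamma c_2\lambda^{-n},$$
which is the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maindsh}]
Let $\sigma:=\frac12\log(1+\|z\|^2)\in\Lc$. If $g$ is quasi-p.s.h.\ on $\P^k$, then
$g/m+\sigma\in\Lc$ for large $m$. So a d.s.h.\ function agrees $\mu$-almost everywhere
with a linear combination of elements of $\Lc$. Since $C_n$ is bilinear and unchanged
when constants are added, we may assume that $\varphi,\psi\in\Lc$ and that
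$\varphi,\psi\leq0$ on $K$. Fix $\alpha>0$ such that \eqref{moderate} holds for both
functions. Below, $\lesssim$ hides constants independent of $n$ and $M$.

For $M>0$, the functions $\varphi_M:=\max\{\varphi,-M\}$ and $\psi_M:=\max\{\psi,-M\}$
belong to $\Lc$ and are bounded by $M$ on $K$. By \eqref{moderate},
$$\|\varphi-\varphi_M\|^2_{L^2(\mu)}\leq\int_{\{|\varphi|>M\}}\varphi^2d\mu
\lesssim\int_{\{|\varphi|>M\}}e^{\alpha|\varphi|/2}d\mu\lesssim e^{-\alpha M/2},$$
and likewise for $\psi$. Write
$$C_n(\varphi,\psi)=C_n(\varphi_M,\psi_M)+C_n(\varphi-\varphi_M,\psi)
+C_n(\varphi_M,\psi-\psi_M).$$
We apply Lemma \ref{lelong} to the first term. For the other two, we use the
Cauchy-Schwarz inequality, the invariance of $\mu$, and the bound
$\|\varphi_M\|_{L^2(\mu)}\leq\|\varphi\|_{L^2(\mu)}$. This gives
$$|C_n(\varphi,\psi)|\lesssim M\lambda^{-n}+e^{-\alpha M/4}.$$
The choice $M:=1+4n(\log\lambda)/\alpha$ completes the proof.
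\end{proof}

\begin{remark}\rm
The constant obtained in Theorem \ref{main} is $c=48k(d_-+1)c_0/\delta$, where $c_0$
comes from Lemma \ref{potentials} and $\delta>0$ is any number with
$\{G\leq\delta\}\subset D$. The gain in Theorem \ref{maindsh} is due to the fact that
Lemma \ref{lelong} is linear in $M$. Our argument does not decide whether the remaining
factor $n+1$ is necessary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bianchi-dinh} F. Bianchi and T.-C. Dinh, Every complex H\'enon map is
exponentially mixing of all orders and satisfies the CLT, \textit{Forum Math. Sigma}
\textbf{12} (2024); arXiv:2301.13535.

\bibitem{blocki} Z. B{\l}ocki, Equilibrium measure of a product subset of $\C^n$,
\textit{Proc. Amer. Math. Soc.} \textbf{128} (2000), 3595--3599.

\bibitem{demailly} J.-P. Demailly, \textit{Complex analytic and differential geometry},
online book, Institut Fourier, Grenoble.

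\bibitem{dethelin-vigny} H. De Th\'elin and G. Vigny, Exponential mixing of all orders
and CLT for generic birational maps of $\P^k$, arXiv:2402.01178.

\bibitem{dinh} T.-C. Dinh, Decay of correlations for H\'enon maps, \textit{Acta Math.}
\textbf{195} (2005), 253--264.

\bibitem{dns} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, Exponential estimates for
plurisubharmonic functions, \textit{J. Differential Geom.} \textbf{84} (2010), 465--488.

\bibitem{sibony} N. Sibony, Dynamique des applications rationnelles de $\P^k$, in
\textit{Dynamique et g\'eom\'etrie complexes}, Panor. Synth\`eses \textbf{8}, Soc. Math.
France, 1999, 97--185.

\bibitem{taylor} B. A. Taylor, An estimate for an extremal plurisubharmonic function on
$\C^n$, in \textit{S\'eminaire d'analyse P. Lelong, P. Dolbeault, H. Skoda}, Lecture
Notes in Math. \textbf{1028}, Springer, 1983, 318--328.

\bibitem{vergamini-wu} M. Vergamini and H. Wu, Mixing and CLT for H\'enon-Sibony maps:
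plurisubharmonic observables, arXiv:2407.15418.

\bibitem{vigny} G. Vigny, Exponential decay of correlations for generic regular
birational maps of $\P^k$, \textit{Math. Ann.} \textbf{362} (2015), 1033--1054.

\bibitem{wu} H. Wu, Exponential mixing property for H\'enon-Sibony maps of $\C^k$,
\textit{Ergodic Theory Dynam. Systems} \textbf{42} (2022); arXiv:1910.02437.

\end{thebibliography}

\end{document}
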